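# Exact Exponents and Cluster Distribution for Percolation in the Two Dimensional Fully Frustrated Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation exponents of the Kandel, Ben-Av and Domany clusters in the 2d fully frustrated Ising model, so far estimated by simulation, are derived rigorously. We obtain the exact connectivity length and the exact large-distance connectivity at every temperature, and the exact winding probability at every size. As $T\to0$ the clusters converge to the Peano curve of the uniform spanning tree. Their distribution below the cutoff is not the power law $s^{-2}$. Half of the clusters stay bounded, and the sizes of the other half are uniform on a logarithmic scale.

## I. Introduction

In Villain's fully frustrated (FF) Ising model [1], spins $\pm1$ on the square lattice have nearest neighbor couplings $\pm J$, negative on every second column of vertical bonds. The number of satisfied interactions around a plaquette is therefore odd. The model is critical only at $T=0$, and its correlation length is of order $e^{2/T}$ [2]. We set $J/k=1$.

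The cluster dynamics of Kandel, Ben-Av and Domany (KBD) [3] acts on the plaquettes of one checkerboard color, which we call *tiles*. A tile with three satisfied interactions receives, with probability $1-e^{-4/T}$, bonds on its two parallel satisfied sides. In all other cases it receives no bond, and we call it *vacant*. Clusters are the connected components of the bonds.

At $T=0$ the clusters on a torus are known to be winding loops [3,4], and their number and size have been measured [4,5]. Ref. [6] proposed the fractal dimension $7/4$. Larger simulations by Franzese [7] (see also [8]) gave $T_p=0$, $\alpha=\beta=0$, $\gamma=2$, $\nu=1$, $\tau=2$, $\sigma=1/2$ and $D=2$, with $e^{-2/T}$ as the scaling variable. To our knowledge these exponents have not been derived. The solution of the spin model does not supply them, because spin correlations count connections with signs.

Here we prove these values and go beyond them, to exact formulas and a limit law for the cluster distribution. The main step is to express the cluster statistics at $T>0$ through a killed random walk and its spanning forest.

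The link between Hamiltonian circuits of the Manhattan lattice and spanning trees is due to Kasteleyn [9] (see also [10]). We also use the BEST bijection [11] and Wilson's algorithm [12], combined with hitting estimates in the manner of [13]. Forests with killing are studied in [14], and a different massive Peano curve in [15].

## II. Critical exponents and percolation point

We work on the $L\times L$ torus, with $L=2M\ge4$, and then let $L\to\infty$. Let $n_s$ be the number of clusters of size $s$ per site, and let
$$N_c=\sum_s n_s,\qquad P=1-\sum_s sn_s,\qquad S=\sum_s s^2n_s .$$
The probability that sites $a,b$ are connected is $\Gamma(a,b)$, and $\mathcal C$ is the cluster of a fixed site. Put
$$p=1-\tanh\frac2T,\qquad t=\frac{2p}{1-p}=\frac4{e^{4/T}-1},\qquad \frac1\xi=-\ln\tanh\frac1T. \tag{1}$$
Then $\cosh(1/\xi)=1/(1-p)$. As $T\to0$, we have $p\sim2e^{-4/T}$ and $\xi\sim e^{2/T}/2$.

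In estimates we assume $p\le1/2$. The constants $c,C>0$ do not depend on $T$, and $\asymp$ means equality up to such constants.

### A. Clusters and a killed walk

Orient the rows and columns alternately, so that the bonds circulate around every plaquette that is not a tile. This is the Manhattan lattice. The two bonds leaving a site $a$ lie on one tile $a^+$, and the two entering it lie on another tile $a^-$.

Regard the site $a$ as an arrow from $a^-$ to $a^+$. Tiles and arrows form a directed square lattice $H$, with two arrows entering and two leaving each tile. Its symmetries are transitive on tiles and on arrows, and a reflection reverses all arrows.

A nonvacant tile pairs its incoming arrows with its outgoing arrows in one of two ways. So a cluster is either a closed loop or a directed path between vacant tiles. Exactly two clusters start at each vacant tile.

Let $Q$ be the measure under which the tiles are independent, each being vacant with probability $p$ and taking each pairing with probability $(1-p)/2$.

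**Lemma 1.** *The KBD probability of a bond configuration $\omega$ is zero if $\omega$ has a contractible closed cluster. Otherwise it is proportional to $2^nQ(\omega)$, where $n$ is the number of closed clusters.*

*Proof.* In the joint law of spins and bonds, up to a common factor, a vacant tile has weight 1. A pairing has weight $e^{4/T}-1$ if both its bonds are satisfied, and 0 otherwise. Summing over spins gives a factor 2 per cluster, or 0 if some closed cluster is frustrated. The open clusters contribute 4 per vacancy. Hence a vacancy has weight $t$ relative to a pairing, as under $Q$.

To find the frustrated loops we use Kac–Ward phases. Draw each bond as a quarter circle tangent to the arrows at its ends. Give it the phase $e^{\pm i\pi/4}$ according as it turns left or right, and the inverse phase when it is traversed backwards.

These phases multiply to $-1$ around every plaquette, and to $+1$ along every row and column. So do the signs of the couplings. The two products therefore agree on every closed path. A closed cluster thus has sign $e^{i\Theta/2}$, where $\Theta$ is its total turning angle. For a simple closed curve on the flat torus, $\Theta=\pm2\pi$ if the curve is contractible and $\Theta=0$ otherwise. ∎

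Let $W_\omega(a,b)=1$ if the bond $a\to b$ is present and 0 otherwise, and let $W=E_QW_\omega$. For a diagonal matrix $\Delta$,
$$\det(1-W_\omega\Delta)=\prod_{\text{closed clusters }\mathcal L}\Big(1-\prod_{a\in\mathcal L}\Delta_{aa}\Big). \tag{2}$$

**Lemma 2.** *The $Q$-mean of any minor of $1-W_\omega\Delta$ is the same minor of $1-W\Delta$. This remains true if some tiles are held fixed and $W$ is replaced by the conditional mean.*

*Proof.* Each tile determines one $2\times2$ block $X$ of $W_\omega$. As a function of $X$, a minor is a linear combination of 1, the entries of $X$, and $\det X$. The two pairings have opposite determinants and $E_QX$ has rank one, so $E_Q\det X=0=\det E_QX$. By independence, the blocks can be replaced by their means one at a time. ∎

The *killed walk* on $H$ dies with probability $p$ at each visit to a tile. Otherwise it follows a uniformly chosen outgoing arrow. Let $g(x,y)$ be its mean number of visits to $y$ when it starts at $x$. Two steps of this walk make one step of simple random walk on $2\mathbb Z^2$. Hence, for $y-x=2n$ with $n\in\mathbb Z^2$,
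$$g(x,y)=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac{e^{ik\cdot n}}{1-\frac12(1-p)^2(\cos k_1+\cos k_2)} . \tag{3}$$
The other values follow by taking one step. The local central limit theorem gives the standard uniform estimate
$$g(x,y)=\frac1\pi\ln^+\frac1{p(1+|x-y|^2)}+O(1), \tag{4}$$
where $\ln^+=\max(\ln,0)$. Finally, $G=(1-W)^{-1}$ has entries
$$G(a,b)=\delta_{ab}+\tfrac12(1-p)\,g(a^+,b^-),$$
and each of its rows and columns sums to $1/p$.

### B. Percolation point

Define $\epsilon_k>0$ by $\sinh^2\epsilon_k=\sinh^2(1/\xi)+\sin^2(k/2)$.

**Theorem 1.** *The probability that a closed cluster winds around the torus is*
$$\Pi_L=1-\frac2{A(2+B)-1},\qquad A=\prod_{j=0}^{M-1}\coth^2\big(M\epsilon_{2\pi j/M}\big), \tag{5}$$
*where $B$ is the same product with $j+\frac12$ in place of $j$.*

*Proof.* For $\theta\in\{\pm\}^2$, let $\Delta_\theta$ have a factor $\theta_1$ on the sites of one column and a factor $\theta_2$ on the sites of one row. Put $Z_\theta=\det(1-W\Delta_\theta)$.

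Disjoint winding loops share one nonzero homology class mod 2. If there are $n\ge1$ of them and no contractible loop, then (2) equals $2^n$ for two of the three $\theta\ne{++}$, and vanishes otherwise. By Lemma 2, the total weight in Lemma 1 is
$$\tfrac12(Z_{+-}+Z_{-+}+Z_{--}-Z_{++}),$$
and the configurations without closed clusters have weight $Z_{++}$.

The matrix $W$ factors through the tiles. So $Z_\theta$ is the product of the denominators in (3) over the $M^2$ momenta with $e^{iMk_i}=\theta_i$. Each denominator equals $\frac12(1-p)^2(\cosh2\epsilon_{k_1}-\cos k_2)$, and
$$\prod_{k_2}(2\cosh2\epsilon-2\cos k_2)=2\cosh2M\epsilon-2\theta_2 .$$
Therefore $Z_{+-}=Z_{-+}=AZ_{++}$ and $Z_{--}=BZ_{-+}$. ∎

If $L\to\infty$ with $L/\xi\to x>0$, dominated convergence gives
$$A\to\prod_{j\in\mathbb Z}\coth^2\sqrt{x^2/4+\pi^2j^2},$$
and the same for $B$ with $j\in\mathbb Z+\frac12$. Inserted in (5), these limits give an exact finite-size scaling function.

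Define $T_p(L)$ by $\Pi_L=1/2$. Since $A$ and $B$ are monotone in $T$, we get $e^{-2/T_p(L)}\sim x_*/(2L)$, where $x_*\approx2.21$ solves $A(2+B)=5$. This asymptotic formula gives $0.385$ and $0.339$ for $L=200$ and $400$. Ref. [7], with a different criterion, reports $0.392$ and $0.342$.

At fixed $T>0$, $\Pi_L$ is exponentially small in $L$. We may therefore replace the KBD measure by
$$\mathbb P=Q(\,\cdot\mid\text{no closed cluster}).$$
Let $\eta$ prescribe the states of finitely many tiles, and let $W^\eta$ be the corresponding conditional mean. Lemma 2 gives
$$\mathbb P(\eta)=Q(\eta)\frac{\det(1-W^\eta)}{\det(1-W)}=Q(\eta)\det\big(1+(W-W^\eta)G\big). \tag{6}$$
The last determinant reduces to one of fixed size, so the thermodynamic limit exists.

Vacating a tile never closes a cluster. Hence, given all other tiles, a tile is vacant with probability at least $p$. A stretch of $m$ bonds uses at least $m/2$ tiles. Exploring $\mathcal C$ in both directions gives, for integer $s$ and uniformly in $L$,
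$$\mathbb P(|\mathcal C|>s)\le2(1-p)^{s/4}. \tag{7}$$
Thus $P=0$ at every $T>0$, and cluster statistics converge as $L\to\infty$. The remaining theorems concern the infinite system.

### C. The exponents $\alpha$ and $\nu$

**Theorem 2.** *For every $T>0$,*
$$\mathbb P(\text{the cluster of }a\text{ ends at the tile }y)=p\,g(a^+,y), \tag{8}$$
$$N_c=\mathbb P(y\text{ vacant})=\frac{2p}\pi\,\mathbf K\big((1-p)^2\big), \tag{9}$$
*where $\mathbf K$ is the complete elliptic integral as a function of the modulus. For distinct sites at distance $r$,*
$$\frac1{1+2/(pr)}\le\frac{\Gamma(a,b)}{G(a,b)+G(b,a)}\le1. \tag{10}$$

*Proof.* We argue on the torus and then let $L\to\infty$. The matrix $1-W_\omega$ has one block per cluster. An open cluster has determinant 1. A closed cluster has determinant 0, and all its cofactors equal 1. So the $(a,b)$ entry of the adjugate matrix is 1 in two cases:

- there is no closed cluster, and $b$ equals $a$ or follows $a$ on its cluster;
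- there is exactly one closed cluster, and it contains $a$ and $b$.

In all other cases the entry is 0. By Lemma 2,
$$G(a,b)=\mathbb P(b\text{ equals or follows }a)+z(a,b). \tag{11}$$
Here $z(a,b)=z(b,a)$ is the $Q$-probability of the second case divided by $\det(1-W)$.

Holding $y$ vacant removes the transitions out of $y$. By Cramer's rule this multiplies the determinant by $g(y,y)$, so $\mathbb P(y\text{ vacant})=p\,g(y,y)$. There are two clusters per vacancy and two sites per tile. Together with (3), this gives (9).

Next apply (11) with $y$ held vacant, and sum over the two arrows $b$ entering $y$. For these $z=0$, and the left side sums to the hitting probability $g(a^+,y)/g(y,y)$. This proves (8).

Equation (11) also gives $G(a,b)+G(b,a)=\Gamma+2z$. It remains to show $z\le\Gamma/(pr)+o(1)$ as $L\to\infty$.

The event that every closed cluster contains $a$ has relative weight $G(a,a)$, and it is preserved by vacating tiles. By the argument for (7), loops longer than $L/4$ contribute $o(1)$ to $z$.

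A shorter loop through $a$ and $b$ lifts to the plane. It meets at least $r/2$ parallel lines of $H$ in one of the two lattice directions. Its extreme tile on each such line is traversed only once, because a tile traversed twice uses all four arrows.

Vacate one of these tiles. The new configuration has no closed cluster, it connects $a$ to $b$, and its weight is $t\ge2p$ times the old one. The operation is injective: the tile is the end of the cluster of $a$, and the old pairing is the one that closes this cluster. Hence $2p\,(r/2)\,(z-o(1))\le\Gamma$. ∎

For nonzero $b-a\in2\mathbb Z^2$, taking one more step of the walk gives
$$G(a,b)+G(b,a)=\tfrac14(1-p)^2\sum_{e}g(a^+,b^++e)=g(a^+,b^+),$$
where $e$ runs over $(\pm2,0)$ and $(0,\pm2)$. At even distance $r$ along an axis, (3) reduces to
$$\frac2{(1-p)^2}\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{e^{-r\epsilon_k}}{\sinh2\epsilon_k}.$$
Laplace's method and (10) then give
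$$\Gamma(r)\sim\frac{2\coth^2(2/T)}{\sqrt{\pi r\sinh(2/\xi)}}\,\Big(\tanh\frac1T\Big)^r\qquad(r\to\infty). \tag{12}$$

So $\xi$ in (1) is exactly the connectivity length, and $\nu=1$. Its amplitude $1/2$ is the one that Lukic, Marinari and Martin [16] inferred for the thermal correlation length.

From (9), $N_c\sim\frac8{\pi T}e^{-4/T}$ as $T\to0$. Thus $\alpha=0$, with a logarithmic factor that is absent from the ansatz of [7]. The same logarithm appears in the free energy [1,16].

### D. The exponents $\beta$ and $\gamma$

The clockwise and the counterclockwise plaquettes form two dual square lattices. Each tile carries one edge of each, and a pairing leaves exactly one of these two edges uncrossed.

The uniform spanning tree of the first lattice is the limit of uniform spanning trees of boxes. Both it and its dual are one-ended [17]. The pairings that avoid these two trees form a single doubly infinite path through all sites, the *Peano curve*.

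**Theorem 3.** *As $T\to0$, $\mathbb P$ converges locally to the law of the Peano curve. So does $\mathbb P(\,\cdot\mid y\text{ vacant})$, on the tiles other than $y$.*

*Proof.* Let $\eta$ not involve $y$. The conditional probability of $\eta$ is given by (6), with $G$ replaced by the Green function $G^y$ of the walk stopped at $y$. By recurrence, $G^y$ has a finite limit as $p\to0$.

Lemma 2 holds on any directed graph with two arrows entering and two leaving each vertex. Apply it, with $p=0$ and $y$ held vacant, to the oriented medial graph of a large box. This graph coincides with $H$ away from the boundary.

In a configuration without closed clusters, exactly one pairing at $y$ produces a single circuit. Single circuits correspond bijectively to spanning trees of the box. So the same formula gives the probability of $\eta$ for the uniform spanning tree of the box. As the box grows, its stopped Green function tends to the same limit as $G^y$, again by recurrence. This proves the conditional statement.

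For the unconditional statement we may assume that $\eta$ has no vacancy, since $N_c\to0$. Each nonzero block of $W-W^\eta$ is then
$$\pm\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+O(p),$$
while $G=O(\ln\frac1p)$. Up to $o(1)$, (6) therefore depends on $G$ only through the double differences
$$G(a,b)-G(a',b)-G(a,b')+G(a',b').$$
By the Markov property,
$$G(a,b)-G^y(a,b)=\frac{(1-p)\,g(a^+,y)\,g(y,b^-)}{2\,g(y,y)} .$$
By (4), the double differences of this expression are $O(1/\ln\frac1p)$. The two limits therefore coincide. ∎

Thus $P$ jumps from 0 to 1 at $T_p=0$, and $\beta=0$. The critical cluster is the lattice curve whose scaling limit is $\mathrm{SLE}_8$ (proved in [18] for domains with mixed wired and free boundary).

**Theorem 4.** *We have $c\,e^{4/T}\le S\le e^{4/T}$. More generally, for each fixed $q>0$,*
$$\sum_ss^{q+1}n_s\asymp e^{4q/T}. \tag{13}$$

So $\gamma=2$, with no logarithmic correction. Summing (10) over $b$ gives $S\le2/p-1=e^{4/T}$, and (7) gives the other upper bounds. The lower bounds are proved in Sec. III C.

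## III. Fractal dimension and cluster distribution

Erasing the bonds of one tile from the Peano curve leaves two infinite rays and one finite piece. Let $\ell$ be the size of that piece. For $1\le s\le1/p$, write
$$\Lambda=\Lambda(s)=\ln\frac2{ps}.$$

**Theorem 5.** *For $1\le s\le c/p$,*
$$\sum_{s'\ge s}n_{s'}\asymp p\,\Lambda(s). \tag{14}$$
*As $T\to0$, uniformly in $s\ge1$,*
$$\frac1{N_c}\sum_{s'\ge s}n_{s'}=\frac12\,\mathrm{Prob}(\ell\ge s)+\frac12\Big(1-\frac{\ln s}{\ln\xi^2}\Big)_++o(1). \tag{15}$$

**Theorem 6.** *Let $s$ and $R$ be the size and the radius of gyration of a cluster, and let $T\to0$.*

*(a) For the cluster of a fixed site, $s/\xi^2$ and $R/\xi$ stay away from 0 and $\infty$ in probability.*

*(b) For a cluster chosen uniformly among all clusters, $[\ln s-2\ln(1+R)]/\ln\xi\to0$ in probability.*

Hence $D=2$, both at the cutoff and at every scale $\xi^u$ with $0<u<1$.

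### A. Comparison with a spanning forest

Let each tile either be a root, with weight $t$, or select one outgoing arrow, with weight 1, and forbid cycles. This defines a random forest on $H$.

By Wilson's theorem [12], the forest can be sampled as follows. Start killed walks from the tiles in any order. Run each until it dies or meets the forest already built, and add its loop erasure. A place of death becomes a root. If the moves are read from independent stacks placed at the tiles, the resulting forest does not depend on the order. The construction also works on the infinite lattice, where it gives the local limit of the torus forests.

Write $\mathcal T_y$ for the tree rooted at $y$, which is empty if $y$ is not a root, and $\mathcal T(x)$ for the tree containing $x$. Starting the algorithm at $x$ gives
$$\mathbb P(x\in\mathcal T_y)=p\,g(x,y). \tag{16}$$
Let $U_y$ be the union of the two clusters that start at $y$, which is empty if $y$ is not vacant.

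**Lemma 3.** *Fix $y$. On the torus, the clusters and the forest can be coupled so that, outside an event of probability at most $t$, we have $a^+\in\mathcal T_y$ for all $a\in U_y$. In that case $|U_y|\le2|\mathcal T_y|$.*

*Proof.* Fix the set $V$ of vacancies and merge it into one vertex. Order the arrows leaving $V$, with those leaving $y$ last if $y\in V$. Running through the clusters in this order identifies the configurations with Eulerian circuits.

Now mark the last exit from each tile outside $V$. Since these tiles have out-degree two, the BEST theorem [11] says that marking is a bijection onto the forests with root set $V$. Both sides carry the weight $t^{|V|}$, so this is a coupling.

Suppose both clusters starting at $y$ also end at $y$. From any nonvacant tile that they visit, the marked arrows lead forward along the circuit, and hence to $y$. So all these tiles lie in $\mathcal T_y$.

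By (8), the probability that $y$ is vacant and one of its two clusters ends elsewhere is at most
$$p\sum_{a:\,a^-=y}\big[g(y,y)-g(a^+,y)\big]=2p\Big[g(y,y)-\frac{g(y,y)-1}{1-p}\Big]\le t.\qquad∎$$

We use Lemma 3 only to compare probabilities of local events, so its consequences pass to the infinite lattice.

### B. Sizes of the trees

Let $B_r(u)$ be the ball of radius $r$ about $u$. There are $r_0,c_0>0$ with the following property.

**(H)** If $r\ge r_0$ and a path of $H$ joins $B_r(u)$ to the outside of $B_{2r}(u)$, then the unkilled walk from any tile of $B_r(u)$ meets this path within $r^2$ steps, and before leaving $B_{3r}(u)$, with probability at least $c_0$.

Indeed, by the invariance principle, the walk has such a probability of tracing a circuit around the annulus $B_{2r}(u)\setminus B_r(u)$. By planarity this circuit meets the path.

**Lemma 4.** *Condition on the branch from a tile $o$ to its root $y$. Put $d=|o-y|$ and $h=\min(1+d,p^{-1/2})$. There are constants $\kappa,\delta\in(0,\frac12]$ such that*
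$$\mathbb P(x\notin\mathcal T(o)\mid\text{branch})\le C(r/h)^{2\kappa}\qquad(x\in B_r(y),\ r\ge r_0), \tag{17}$$
$$\mathbb P(|\mathcal T(o)|\le s\mid\text{branch})\le Ce^{-cd/\sqrt s}\qquad(1\le s\le\delta/p). \tag{18}$$

*Proof.* For (17) we may assume $h\ge Cr$. Start the next walk at $x$, and apply (H) on the scales $r,4r,16r,\dots$. The walk leaves $B_{\sqrt{rh}}(y)$ without meeting the branch with probability at most $C(r/h)^{2\kappa}$. It dies before leaving this ball with probability at most $Cprh\le Cr/h$.

For (18), put $r=\sqrt{s/\delta}$, so that $r_0\le r\le p^{-1/2}$ for small $\delta$. We may assume $d\ge Cr$. Choose at least $cd/r$ disjoint balls $B_{3r}(u)$ centered on the branch.

Call $x\in B_r(u)$ *good* if the walk from $x$, were it run next, would meet the branch before dying or leaving $B_{3r}(u)$. Good tiles belong to $\mathcal T(o)$, because the order of the walks is irrelevant. A walk survives $r^2$ steps with probability at least $1/4$. By (H), each $x$ is good with probability at least $c_0/4$.

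Hence, with probability at least $c_0/8$, a fraction at least $c_0/8$ of $B_r(u)$ is good. For small $\delta$ this is more than $s$ tiles. These events depend on the stacks in disjoint balls, so they are independent, and (18) follows. ∎

**Lemma 5.** *For $1\le s\le1/p$,*
$$\mathbb P(|\mathcal T_y|\ge s)\le\frac p\pi\big[\Lambda+C\ln(2+\Lambda)\big].$$

*Proof.* Take $r_0\le r\le\sqrt s$. For a tree, let $\phi$ be the fraction of the ball of radius $r$ about its root that lies outside the tree. Then
$$\mathbb P(|\mathcal T_y|\ge s)\le\mathbb E[1-\phi(\mathcal T_y);\ y\text{ is a root}]+\mathbb E\Big[\frac{\phi(\mathcal T(o))}{|\mathcal T(o)|};\ |\mathcal T(o)|\ge s\Big].$$
In the second term we have shared the contribution of each root equally among the tiles of its tree, using invariance under the symmetries of $H$.

By (16) and (4), the first term is $\frac p\pi\big[\ln\frac1{pr^2}+O(1)\big]$.

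In the second term, sizes above $\delta/(2p)$ contribute $O(p)$. Split the other sizes into intervals $(m/2,m]$, with $m=s,2s,4s,\dots$ and $m\le\delta/p$. Given the branch, the mean of $\phi$ on the event $|\mathcal T(o)|\le m$ is bounded both by (17) and by (18). It is therefore bounded by their geometric mean. Summing over the root with (16),
$$\mathbb E[\phi;\ |\mathcal T(o)|\le m]\le Cp\sum_yg(o,y)\Big(\frac rh\Big)^\kappa e^{-cd/\sqrt m}\le Cp\,m\,\Lambda(m)\Big(\frac r{\sqrt m}\Big)^\kappa .$$
The last step uses $h\ge\min(1+d,\sqrt m)$ and $g(o,y)\le C\big[\Lambda(m)+\ln^+\frac m{1+d^2}\big]$.

Multiplying by $2/m$ and summing over $m$ bounds the second term by $Cp\Lambda\,(r/\sqrt s)^\kappa+Cp$. The choice $r=\sqrt s\,(1+\Lambda)^{-1/\kappa}$ proves the lemma. If this $r$ is below $r_0$, then $\ln s\le C\ln(2+\Lambda)$, and the trivial bound $p\,g(y,y)$ suffices. ∎

### C. Proofs of Theorems 4–6

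We first show that, for $1\le s\le1/p$,
$$\mathbb P(|U_y|\ge s)=\frac p\pi\big[\Lambda+O(\ln(2+\Lambda))\big]. \tag{19}$$
The upper bound follows from Lemmas 3 and 5. It implies
$$\mathbb E\big[|U_y|;\ |U_y|\le s\big]\le\sum_{k\le s}\mathbb P(|U_y|\ge k)\le Cps\Lambda. \tag{20}$$

For the lower bound, reversing the arrows in (8) gives $\mathbb P(b\in U_y)=p\,g(y,b^-)$. Average this over the sites $b$ within distance $\sqrt{s(1+\Lambda)}$ of $y$. By (4), the average is at least $\frac p\pi[\Lambda-\ln(1+\Lambda)-C]$. By (20), the event $|U_y|<s$ contributes at most $Cp$ to it. This proves (19).

*Proof of Theorem 4.* Counting sites by the tile at which their cluster starts, (20) gives
$$\mathbb P(|\mathcal C|\le s)\le\sum_{k\le s}\mathbb P(|U_y|\ge k)\le Cps\ln\frac2{ps}. \tag{21}$$
So $|\mathcal C|\ge c/p$ with probability at least $1/2$. Since $\sum_s s^{q+1}n_s=\mathbb E|\mathcal C|^q$, the lower bounds follow. ∎

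*Proof of Theorem 5.* Let $s_-\le s_+$ be the sizes of the two clusters starting at $y$, both zero if $y$ is not vacant. Then
$$\sum_{s'\ge s}n_{s'}=\tfrac12\mathbb P(s_-\ge s)+\tfrac12\mathbb P(s_+\ge s),\qquad \tfrac12|U_y|\le s_+\le|U_y| .$$
So (19) gives (14).

Now divide by $N_c=\mathbb P(y\text{ vacant})\sim\frac p\pi\ln\xi^2$. By (19), the $s_+$ term gives the second term of (15). For $s\ge1/(2p)$ it is $o(1)$ by monotonicity. By Theorem 3, the conditional law of $s_-$ converges to that of $\ell$. Both are integer valued, so their distribution functions converge uniformly. ∎

*Proof of Theorem 6.* (a) The statement on $s$ follows from (7) and (21). Any $s\ge2$ distinct sites satisfy $R^2\ge cs$. In the other direction, (10) gives
$$\mathbb E[sR^2]\le\sum_b|b-a|^2\,\Gamma(a,b)\le C\sum_{n\ge1}n(1-p)^n\le C\xi^4 .$$
Markov's inequality and (21) now bound $R/\xi$ from above.

(b) A uniformly chosen cluster is one of the two clusters starting at a tile $y$ conditioned to be vacant. Let $\rho$ be the largest distance from $y$ to a site of $U_y$, and put
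$$X=\frac{\ln|U_y|}{\ln\xi^2},\qquad Y=\frac{\ln\rho}{\ln\xi}.$$
Then $X\le Y+o(1)$. By (19), $X$ is asymptotically uniform on $[0,1]$.

Fix $0<u<u'<1$. By (16), (18) and a union bound over tiles, the probability that $\mathcal T_y$ reaches distance $\xi^{u'}-1$ while $|\mathcal T_y|\le\xi^{2u}$ is $o(p)$. Lemmas 3 and 5 then give
$$\mathbb P(Y\ge u'\mid y\text{ vacant})\le1-u+o(1).$$
Every limit point of the law of $(X,Y)$ therefore has $X\le Y$, with $Y$ stochastically no larger than $X$. So $Y-X\to0$ in probability.

The larger cluster has at least $|U_y|/2$ sites and satisfies $cs\le(1+R)^2\le C\rho^2$. The smaller one is bounded in probability. This proves (b). ∎

### D. The exponents $\tau$, $\sigma$ and $\zeta$

The moments (13) are those of the scaling form $n_s=s^{-\tau}f(e^{-2/T}s^\sigma)$ with $\tau=2$ and $\sigma=1/2$, the values found in [7].

Theorem 5 shows that there is nevertheless no $s^{-2}$ regime. On a logarithmic scale, the large clusters are distributed as $n_s\approx p/(2\pi s)$ up to $s\approx\xi^2$. The other half of the clusters stay finite: for each fixed $s$,
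$$n_s/N_c\to\tfrac12\mathrm{Prob}(\ell=s).$$

The piece of size $\ell$ is the contour of a finite subtree, with four sites per vertex. So only multiples of 4 survive in this limit. The event $\ell=4$ has the probability that a given vertex of the uniform spanning tree is a leaf, which is $\frac8{\pi^2}(1-\frac2\pi)$ [19]. Hence $n_4/N_c\to\frac4{\pi^2}(1-\frac2\pi)$.

Finally, (8) applied to a walk along a row gives $\mathbb P(|\mathcal C|>s)\ge p\,[(1-p)/2]^s$. Together with (7), this shows that $-\ln\mathbb P(|\mathcal C|>s)$ is of order $s$ at each $T>0$. The tail exponent is therefore $\zeta=1$.

## IV. Conclusions

In the thermodynamic limit, KBD percolation is a system of independent tiles conditioned to form no closed loop. From this we have proved $T_p=0$ and
$$\alpha=\beta=0,\quad\gamma=2,\quad\nu=1,\quad\sigma=\tfrac12,\quad\zeta=1,\quad D=2,$$
with $\tau=2$ in the sense of the moments (13). The winding probability (5), the law of the cluster ends (8), the number of clusters (9) and the large-distance connectivity (12) are exact at every temperature.

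The numerical picture needs two amendments. The number of clusters carries a logarithm, and below the cutoff their sizes follow the two-part law (15).

We have not determined the amplitude of $S$, nor proved that the distribution has a scaling limit at $s\asymp\xi^2$.
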